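# Sharp thresholds and global regularity for the stochastic primitive equations under unfiltered weak hydrostatic assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak hydrostatic ocean models of Debussche, Mémin and Moneyron, which keep the transport of the vertical velocity $w$ by the noise. We use no filter, and allow an eddy viscosity $\alpha(-\Delta)^\gamma w$ on $w$ alone. In Itō form there is a dichotomy, valid for every non-zero smooth three-dimensional noise. If $\alpha>0$ and $\gamma>2$, there is a unique global strong solution for all $H^1$ data. If $\gamma<2$ or $\alpha=0$, generic finite-energy data admit no weak solution on any time interval. In Stratonovich form, weak solutions always exist, strong solutions are global for $\gamma>3/2$, and for barotropic noise the threshold for local strong solvability is $\gamma=1$. We also prove global well-posedness of the fully non-hydrostatic stochastic Navier–Stokes system when only $w$ carries a hyperviscosity, down to the scaling-critical exponent $\gamma=3/2$.

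## Introduction

Large-scale ocean models rest on the primitive equations, in which hydrostatic balance replaces the vertical momentum equation. This simplification is also what makes the three-dimensional problem tractable. The global regularity theorem of Cao and Titi [7] relies on the fact that the unknown part of the pressure does not depend on depth. The price is that convection, and every other process with a significant vertical acceleration, is lost. One would like to know how much of the vertical dynamics can be restored without losing well-posedness.

The location uncertainty (LU) framework [20] represents the unresolved velocity by a transport noise. For a hydrostatic pressure, global well-posedness with such noise was proved by Brzeźniak and Slavík [6] for a restricted class of coefficients. Agresti, Hieber, Hussein and Saal [3, 4] and Agresti [1] treated noises whose horizontal part does not depend on depth.

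Debussche, Mémin and Moneyron [10] proposed to go beyond hydrostatic balance by keeping the part of the vertical acceleration that is due to the noise. In [11] they study such models as approximations of the stochastic Navier–Stokes equations. The new terms carry three horizontal derivatives of the horizontal velocity, and [10] regularises them in two ways.

- With a low-pass filter, they obtain local pathwise solutions, and global ones for a quasi-barotropic approximation.
- With an eddy viscosity $\alpha(-\Delta)^\gamma w$, they obtain martingale solutions, for $\gamma>2$ in Itō form and for $\gamma>1$ in an energy-balanced Stratonovich form.

They leave open the global pathwise theory of the unfiltered models, and the Newtonian case $\gamma=1$. We know of no earlier uniqueness or regularity theorem for an unfiltered model.

The present paper gives the following picture for these models.

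| Model | Ill-posed | Globally well-posed |
|---|---|---|
| Weak hydrostatic, Itō | $\alpha=0$ or $\gamma<2$, every non-zero noise | $\gamma>2$, every noise |
| Weak hydrostatic, Stratonovich | $\alpha=0$ or $\gamma<1$, in $H^1$, for a shear noise | $\gamma>3/2$, every noise |
| Non-hydrostatic Navier–Stokes | | $\gamma\ge 3/2$, every noise |

In the last column, $\alpha>0$ is arbitrary and the noise may be large and depend on depth. The horizontal velocity has only its ordinary viscosity. For barotropic noise we also find the exact value of $\alpha$ at which the Itō model changes type when $\gamma=2$, and we solve the Stratonovich model locally for $\gamma>1$.

Since the pressure is now three-dimensional, the method of [7] is unavailable. We estimate the horizontal enstrophy instead, using a two-dimensional cancellation familiar from one-component regularity criteria, as in Kukavica and Ziane [17]. The space $L^2_tH^{3/2}$ is the critical one in the criteria of Chemin and Zhang [8] and of Han, Lei, Li and Zhao [14]. Those criteria concern the Navier–Stokes equations themselves, whose pressure differs from ours. We give a direct argument, which reaches the endpoint through a logarithmic interpolation in the spirit of [5].

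The last line of the table may be compared with the theorem of J.-L. Lions [18], which needs $\gamma\ge5/4$ on all components. It may also be compared with [2], where a suitably chosen noise prevents blow-up with high probability. Our non-existence proofs use wave packets, in the tradition of Mizohata [21]. In the Itō case, the parabolicity condition of [16] fails inside each water column. In the Stratonovich case, the mechanism is a degenerate dispersion like that found by Jeong and Oh [15] for Hall magnetohydrodynamics.

We do not obtain global regularity in the Newtonian case. Without noise, that case is a form of the primitive equations with vertical viscosity of [19], and it has the supercritical scaling of the Navier–Stokes equations. We also use periodic horizontal conditions, whereas [10] has lateral walls.

Section 1 presents the models, and Section 2 states the results. Section 3 contains the a priori estimates, which are used in Section 4 to construct solutions. Section 5 proves the non-existence results.

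## 1. Weak hydrostatic models in the LU framework

The fluid occupies $\mathbb T^2\times(-\pi,0)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with coordinates $(x,z)$. Its velocity is $u=(v,w)$. The pair $\theta$ consists of the temperature and the salinity, and the buoyancy $b(\theta)$ is linear in $\theta$.

The unresolved velocity is $\sum_{j\ge1}\phi_j\,d\beta^j$. The $\beta^j$ are independent Brownian motions, and the $\phi_j=(\phi_j^H,\phi_j^z)$ are time-independent divergence-free fields. The variance tensor is $a=\sum_j\phi_j\otimes\phi_j$. As in [10], the Itō–Stokes drift $u_s=\frac12\nabla\cdot a$ is assumed divergence-free. We put $\phi_0=-u_s$, $L_\phi=\phi\cdot\nabla$ and $L_j=L_{\phi_j}$. Sums over $j$ always start at $j=1$.

### 1.1 The Itō models

The part of the LU material derivative that is due to the noise is
$$\mathbb N q=L_0q\,dt+\sum_jL_jq\,d\beta^j-\frac12\sum_jL_j^2q\,dt .$$
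For $\varepsilon\in[0,1]$ and $\alpha,\gamma\ge0$, we denote by $(\mathcal P_\varepsilon)$ the system
$$
\begin{aligned}
&dv+(u\cdot\nabla v+Av+fv^\perp)\,dt+\mathbb Nv+\nabla_H\,dP=F\,dt+\sum_jg_j\,d\beta^j,\\
&\varepsilon\big(dw+(u\cdot\nabla w+Aw)\,dt\big)+\mathbb Nw+\alpha(-\Delta)^\gamma w\,dt+\partial_z\,dP=b(\theta)\,dt,\\
&d\theta+(u\cdot\nabla\theta+A'\theta)\,dt+\mathbb N\theta=0,\qquad\nabla\cdot u=0 .
\end{aligned}\tag{1.1}
$$
Here $P$ is a semimartingale pressure, $f$ is constant, and $A=-\mu\Delta_H-\nu\partial_z^2$ with $\mu,\nu>0$. The operator $A'$ has the same form on each tracer. The fields $g_j$ account for all the additive LU terms, including the one in the vertical equation, as (2.1) below makes clear.

The problem $(\mathcal P_1)$ is the LU Navier–Stokes–Boussinesq system with an eddy viscosity on $w$. The problem $(\mathcal P_0)$ is the eddy-viscosity model $(\mathcal P^{\gamma}_{EV})$ of [10]. For $\alpha=0$ it is their unregularised model $(\mathcal P)$.

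### 1.2 The Stratonovich model

We denote by $(\mathcal P^\circ)$ the system (1.1) with $\varepsilon=0$ and with $\mathbb Nq$ replaced by $L_0q\,dt+\sum_jL_jq\circ d\beta^j$. This is the energy-balanced model of [10], written with the exact Itō–Stratonovich correction (see Remark 2).

### 1.3 Boundary conditions and regularity of the noise

At $z=0$ and $z=-\pi$ we impose $\partial_zv=0$, $w=0$ and $\partial_z\theta=0$. We extend all fields to $\mathbb T^3$, taking $v,\theta,\phi_j^H,F,g_j$ even in $z$ and $w,\phi_j^z,b(\theta)$ odd. This also defines $(-\Delta)^\gamma w$. We assume that $F$ is smooth on $\mathbb T^3$ and that
$$\sum_j\big(\|\phi_j\|_{C^n(\mathbb T^3)}^2+\|g_j\|_{C^n(\mathbb T^3)}^2\big)<\infty\qquad\text{for all }n .$$
The noise is called *barotropic* if $\phi_j=(\phi_j^H(x),0)$ for all $j$. Its horizontal intensity is
$$a_*=\sup_{(x,z)}\ \sup_{|\mathbf e|=1}\ \sum_j(\phi_j^H(x,z)\cdot\mathbf e)^2 .$$
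By parity and incompressibility, $a_*>0$ unless all the $\phi_j$ vanish.

## 2. Functional setting and main results

### 2.1 Function spaces

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T^3)$, and $\|\cdot\|_s=\|(1-\Delta)^{s/2}\cdot\|$. Wave vectors are $(k,m)\in\mathbb Z^2\times\mathbb Z$. The operator $\partial_z^{-1}$ is the multiplier equal to $1/(im)$ for $m\ne0$ and to $0$ for $m=0$.

The projector $\mathbf P$ applies the two-dimensional Leray projection to the vertical mean of a horizontal field, and leaves the rest unchanged. Let $H$ be the space of even $v\in L^2(\mathbb T^3;\mathbb R^2)$ with $\mathbf Pv=v$. We may assume $F,g_j\in H$. The vertical velocity is $w=\mathsf wv$, where
$$\mathsf w=-\partial_z^{-1}\nabla_H\cdot\,,\qquad\mathsf w^*=-\nabla_H\partial_z^{-1}.$$
The energy and the dissipation are
$$|v|_\varepsilon^2=\|v\|^2+\varepsilon\|w\|^2,\qquad\mathcal D(v)=\langle Av,v\rangle+\alpha\|(-\Delta)^{\gamma/2}w\|^2 .$$
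If $\alpha>0$, then $\mathcal D(v)$ is comparable to $\|\nabla v\|^2+\|w\|_\gamma^2$. Expressions such as $\mathcal D(\nabla_Hv)$ denote sums over the derivatives involved.

### 2.2 Abstract form of the problems

We test the momentum equations against $(y,\mathsf wy)$, which removes the pressure. Define
$$\mathsf M=1+\varepsilon\mathsf w^*\mathsf w,\qquad\mathsf S_\phi=\mathbf PL_\phi+\mathsf w^*L_\phi\mathsf w,\qquad\mathsf S_j=\mathsf S_{\phi_j}.$$
For divergence-free $\phi$, the operator $\mathsf S_\phi$ is skew-symmetric on the range of $\mathbf P$. Moreover $[\partial,\mathsf S_\phi]=\mathsf S_{\partial\phi}$ for every partial derivative $\partial$. The momentum equation becomes
$$
\begin{aligned}
\mathsf M\,dv&+\big[\mathsf MAv+\alpha\mathsf w^*(-\Delta)^\gamma w+\mathbf P(u\cdot\nabla v+fv^\perp)+\varepsilon\mathsf w^*(u\cdot\nabla w)+\mathsf S_0v\big]dt\\
&=\big[\mathsf Cv+\mathsf w^*b(\theta)+F\big]dt+\sum_j(g_j-\mathsf S_jv)\,d\beta^j,
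\end{aligned}\tag{2.1}
$$
where
$$\mathsf C=\frac12\sum_j\big(\mathbf PL_j^2+\mathsf w^*L_j^2\mathsf w\big)\ \text{ for }(\mathcal P_\varepsilon),\qquad\mathsf C=\frac12\sum_j\mathsf S_j^2\ \text{ for }(\mathcal P^\circ).$$
In the second case, the smooth field $-\frac12\sum_j\mathsf S_jg_j$ has been absorbed in $F$.

Let $\tau$ be a finite stopping time. A *weak solution* on $[0,\tau]$ is an adapted process $U=(v,\theta)$ with $v(t)\in H$ and weakly continuous paths in $L^2$. It must satisfy (2.1) and the tracer equation in the sense of distributions, together with
$$\sup_{[0,\tau]}\big(|v|_\varepsilon+\|\theta\|\big)+\int_0^\tau\|\nabla U\|^2dt<\infty\quad\text{a.s.}$$
It is *strong* if, in addition,
$$\sup_{[0,\tau]}\big(|\nabla v|_\varepsilon+\|\nabla\theta\|\big)+\int_0^\tau\big(\mathcal D(\nabla v)+\|\nabla^2\theta\|^2\big)dt<\infty\quad\text{a.s.}$$
A solution is *global* if it is a solution on $[0,T]$ for every $T$. It is a *martingale solution* if the stochastic basis is part of the unknown. Initial data $U_0=(v_0,\theta_0)$ are deterministic, with $v_0\in H$.

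### 2.3 Main results

**Theorem 1 (global well-posedness).** *Let $\alpha>0$, and consider one of the following cases:*

- *(a) the problem $(\mathcal P_0)$, with $\gamma>2$, or with $\gamma=2$ and $2\alpha>a_*$;*
- *(b) the problem $(\mathcal P^\circ)$, with $\gamma>3/2$, or with $\gamma=3/2$ and barotropic noise;*
- *(c) the problem $(\mathcal P_\varepsilon)$, with $0<\varepsilon\le1$ and $\gamma\ge3/2$.*

*Let $U_0\in H^1$, and in case (c) let also $\mathsf wv_0\in H^1$. Then, on any stochastic basis, there is a unique global strong solution $U$. For every $T$ there is an a.s. finite $K_T$, depending only on $U$, such that any other strong solution $U'$ satisfies*
$$\sup_{[0,T]}\big(|v'-v|_\varepsilon+\|\theta'-\theta\|\big)\le K_T\big(|v_0'-v_0|_\varepsilon+\|\theta_0'-\theta_0\|\big).$$
*If $\alpha,\gamma$ are as in (a) and $\mathsf wv_0\in H^1$, the solution of $(\mathcal P_\varepsilon)$ converges to that of $(\mathcal P_0)$ as $\varepsilon\to0$, in probability in $C([0,T];L^2)\cap L^2(0,T;H^1)$.*

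We call a problem *ill-posed in $H^s$* if there is a dense $G_\delta$ subset $\mathcal G_s$ of $H\cap H^s$ with the following property. Whenever $v_0\in\mathcal G_s$, and whatever $\theta_0$ and the stochastic basis, every weak solution on $[0,\tau]$ with $\sup_{[0,\tau]}\|U\|_s<\infty$ a.s. has $\tau=0$ a.s. For $s=0$, this means that generic finite-energy data have no weak solution at all.

**Theorem 2 (non-existence for the Itō model).** *Assume that the $\phi_j$ do not all vanish, and that one of the following holds:*

- *$\alpha=0$;*
- *$\gamma<2$;*
- *$\gamma=2$, the noise is barotropic, and $2\alpha<a_*$.*

*Then $(\mathcal P_0)$ is ill-posed in $H^s$ for every integer $s\ge0$.*

**Theorem 3 (the Stratonovich model).**

1. *For all $\alpha,\gamma\ge0$, every noise and every $U_0\in L^2$, the problem $(\mathcal P^\circ)$ has a global weak martingale solution.*
2. *Let the noise be barotropic and $U_0\in H^1$. Assume that $\alpha>0$ and $\gamma>1$, or that $\gamma=1$ and $\alpha$ exceeds a constant depending only on the noise and on $A$. Then this solution can be chosen strong on some interval $[0,\tau]$ with $\tau>0$ a.s. Strong solutions are pathwise unique.*
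3. *Let $\phi_1=(\sin x_2,0,0)$ and $\phi_j=0$ for $j\ge2$. If $\alpha=0$ or $\gamma<1$, then $(\mathcal P^\circ)$ is ill-posed in $H^s$ for every integer $s\ge1$.*

**Remark 1.** The exponent $2$ can be read off the constant noise $\phi_1=(c,0,0)$. Keep only the noise and viscous terms of $(\mathcal P_0)$, and take a Fourier mode with $\hat v$ parallel to $k$. With $\varrho=|k|^2/m^2$, Itō's formula gives
$$\frac d{dt}\log|\hat v|^2=c^2k_1^2\varrho(1+\varrho)-2\alpha\varrho(|k|^2+m^2)^\gamma-2\mu|k|^2-2\nu m^2 .$$
For $m=1$, the noise therefore acts as a backward diffusion of order six. Theorem 2 shows that the restriction $\gamma>2$ in [10, Theorem 4] cannot be lowered.

**Remark 2.** The energy-balanced system displayed in [10] contains a further term $\pm\frac12\sum_j\mathsf w^*L_j^2w$. It changes the quantity $Q$ of Section 3.1 by at most $\|a\|_{L^\infty}\|\nabla w\|^2$, where $a$ is measured in operator norm. It changes $Q_\partial$ by at most $C(\|\partial w\|_1^2+\|w\|_1^2)$. Hence Theorem 1(b) holds with this term included. So does Theorem 3(1) in the Newtonian case, provided $2\alpha\ge\|a\|_{L^\infty}$.

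## 3. Energy estimates

### 3.1 Estimates on the noise terms

In Sections 3.1 and 3.2, $v$ is any smooth field with $\mathbf Pv=v$, of either parity. We write $w=\mathsf wv$, so that $\nabla_H\cdot v=-\partial_zw$. The letter $\kappa$ denotes an arbitrary small positive number, on which the constants $C$ may depend. The symbols of $\mathsf w$ and $\mathsf w^*$ give
$$
\begin{gathered}
\|w\|\le\|\nabla_Hv\|,\qquad\|w\|_{-1}\le\|v\|,\qquad\|w\|_s\le\|\nabla_Hw\|_s,\\
\|\mathsf w^*h\|\le\|\nabla_Hh\|,\qquad\|\mathsf w^*\partial_zh\|\le\|\nabla_Hh\| .
\end{gathered}\tag{3.1}
$$
The contributions of the noise to Itō's formula are
$$Q(v)=2\langle\mathsf Cv,v\rangle+\sum_j\|\mathsf M^{-1/2}\mathsf S_jv\|^2,\qquad Q_\partial(v)=2\langle\partial\mathsf Cv,\partial v\rangle+\sum_j\|\mathsf M^{-1/2}\partial\mathsf S_jv\|^2 .$$

**Lemma 3.1.** *Under the assumptions of Theorem 1 or of Theorem 3(2), there are $c,C>0$ such that*
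$$
\begin{aligned}
Q(v)&\le(2-c)\mathcal D(v)+C\|v\|^2,\\
Q_{\partial_1}(v)+Q_{\partial_2}(v)&\le(2-c)\mathcal D(\nabla_Hv)+C\mathcal D(v),\\
Q_{\partial_z}(v)&\le(2-c)\mathcal D(\partial_zv)+C\big(\mathcal D(\nabla_Hv)+\mathcal D(v)\big).
\end{aligned}
$$
*If $\alpha,\gamma$ are as in (a), these bounds hold for $(\mathcal P_\varepsilon)$ uniformly in $\varepsilon\in[0,1]$.*

*Proof.* Write $y=\partial v$, $L_j'=L_{\partial\phi_j}$ and $\mathsf S_j'=\mathsf S_{\partial\phi_j}$. All the bounds for a fixed $j$ are quadratic in a $C^n$ norm of $\phi_j$, so they can be summed.

*Step 1: the form $Q$ for the Itō models.* Here $2\langle\mathsf Cv,v\rangle=-\sum_j(\|L_jv\|^2+\|L_jw\|^2)$.

In case (c), we apply the Cauchy–Schwarz inequality to $\langle\mathsf S_\phi v,\zeta\rangle=\langle L_\phi v,\zeta\rangle+\langle L_\phi w,\mathsf w\zeta\rangle$ and obtain
$$\|\mathsf M^{-1/2}\mathsf S_\phi v\|^2\le\|L_\phi v\|^2+\varepsilon^{-1}\|L_\phi w\|^2 .\tag{3.2}$$
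Thus $Q(v)\le C\|w\|_1^2\le\kappa\|w\|_\gamma^2+C\|w\|_{-1}^2$, which suffices by (3.1).

In case (a) we use only $\mathsf M\ge1$, which gives
$$Q(v)\le\sum_j\big(\|\mathsf w^*L_jw\|^2+2\langle\mathsf wL_jv,L_jw\rangle\big).$$
Since $L_jw=\phi_j^H\cdot\nabla_Hw+\partial_z(\phi_j^zw)-w\,\partial_z\phi_j^z$, (3.1) yields
$$\|\mathsf w^*L_jw\|\le\|(\phi_j^H\cdot\nabla_H)\nabla_Hw\|+C\|\phi_j\|_{C^2}\|w\|_1 .$$
The squares of the first term on the right sum to at most $a_*\|\Delta w\|^2$. Next,
$$\nabla_H\cdot(L_jv)=-\partial_z(L_jw)+L_{\partial_z\phi_j}w+\sum_{i=1,2}L_{\partial_i\phi_j}v_i ,$$
so that $\|\mathsf wL_jv\|_{-1}\le C\|\phi_j\|_{C^1}(\|w\|+\|v\|)$. Therefore
$$Q(v)\le a_*\|\Delta w\|^2+C(\|w\|_1+\|v\|)\|w\|_2\le(a_*+\kappa)\|\Delta w\|^2+C\|v\|^2 .$$
This proves the first inequality when $\gamma=2$ and $2\alpha>a_*$. For $\gamma>2$ it follows by interpolation.

*Step 2: the forms $Q_\partial$ for the Itō models.* Commuting $\partial$ with the operators, we see that $Q_\partial(v)-Q(y)$ is the sum over $j$ of
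$$
\begin{aligned}
&2\langle\mathsf M^{-1}\mathsf S_jy,\mathsf S_j'v\rangle+\|\mathsf M^{-1/2}\mathsf S_j'v\|^2-\langle L_jv,L_j'y\rangle-\langle L_j'v,L_jy\rangle\\
&\qquad-\langle L_jw,L_j'\mathsf wy\rangle-\langle L_j'w,L_j\mathsf wy\rangle .
\end{aligned}
$$
We have $\|\mathsf M^{-1/2}\mathsf S_\phi v\|^2\le C\|\phi\|_{C^1}^2\mathcal D(v)$, by (3.1) in case (a) and by (3.2) in case (c). Hence $Q_\partial(v)\le Q(y)+\kappa\mathcal D(y)+C\mathcal D(v)$. It remains to apply Step 1 to $y$.

*Step 3: the Stratonovich model.* By skew-symmetry, $Q=0$ and
$$Q_\partial(v)=\sum_j\big(\|\mathsf S_j'v\|^2+\langle\mathsf S_j'v,\mathsf S_jy\rangle-\langle\mathsf S_jv,\mathsf S_j'y\rangle\big).\tag{3.3}$$
The first term is at most $C(\|\nabla v\|+\|\nabla_Hw\|_1)^2$. Each product $\langle\mathsf S_\phi v,\mathsf S_\psi y\rangle$ splits into four terms, bounded as follows:
$$
\begin{aligned}
|\langle\mathbf PL_\phi v,L_\psi y\rangle|&\le C\|\nabla v\|\,\|\nabla y\|,\\
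|\langle\mathsf w^*L_\phi w,L_\psi y\rangle|&\le C\|\nabla_Hw\|_1\|\nabla y\|,\\
|\langle\mathsf wL_\phi v,L_\psi\mathsf wy\rangle|&\le C(\|\nabla\nabla_Hv\|+\|\nabla v\|)\|\mathsf wy\|_1,\\
|\langle\mathsf w^*L_\phi w,\mathsf w^*L_\psi\mathsf wy\rangle|&\le C\|\nabla_HL_\phi w\|_{1/2}\|L_\psi\mathsf wy\|_{1/2}\le C\|\nabla_Hw\|_{3/2}\|\mathsf wy\|_{3/2}.
\end{aligned}
$$
For barotropic noise, the two terms of the last type in (3.3) combine into
$$\big\langle\partial_z^{-2}(L_j'\Delta_HL_j-L_j\Delta_HL_j')w,\mathsf wy\big\rangle .$$
The operator in parentheses is horizontal and of order three. So this expression is at most $C\|\nabla_Hw\|_1\|\mathsf wy\|_1$.

Put $r=1$ for barotropic noise and $r=3/2$ otherwise, and let $\ell=\|\nabla v\|+\|\nabla_Hw\|_r+\|\mathsf wy\|_r$. We have shown that
$$|Q_\partial(v)|\le C\ell\big(\ell+\|\nabla y\|+\|\nabla\nabla_Hv\|\big),$$
with $C$ depending only on the noise. If $\gamma>r$, interpolation gives $\ell^2\le\kappa(\mathcal D(y)+\mathcal D(\nabla_Hv))+C\mathcal D(v)$, and the lemma follows. If $\gamma=r=1$, it follows from Young's inequality once $\alpha$ is large. $\square$

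### 3.2 The critical estimate on the advection term

By incompressibility, advection contributes to the estimate of $\partial v$ only through
$$I_\partial(v)=\int(\partial u\cdot\nabla v)\cdot\partial v+\varepsilon\int(\partial u\cdot\nabla w)\,\partial w .$$

**Lemma 3.2.** *Let $\alpha>0$ and $\gamma\ge3/2$. Set $Y=e+|\nabla_Hv|_\varepsilon^2$ and $D=\mathcal D(\nabla_Hv)$. Then, uniformly in $\varepsilon\in[0,1]$,*
$$|I_{\partial_1}(v)+I_{\partial_2}(v)|\le\kappa D+C\big(1+\mathcal D(v)\big)Y\log Y .$$

*Proof.* Let $G$ be the $2\times2$ matrix with entries $G_{il}=\partial_iv_l$. The purely horizontal part of the integrand is $G^2:G$. By the Cayley–Hamilton theorem,
$$G^2:G=(\operatorname{tr}G)(|G|^2-\det G),\qquad\operatorname{tr}G=-\partial_zw .$$
This part and the term carrying $\varepsilon$ are therefore bounded by
$$C\|\nabla w\|_{L^3}\|\nabla_Hu\|_{L^6}Y^{1/2}\le C\mathcal D(v)^{1/2}D^{1/2}Y^{1/2},$$
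which is acceptable. There remains the tilting term
$$J=\sum_{i=1,2}\int\partial_iw\,\partial_zv\cdot\partial_iv .$$

Put $W=\sup_z\|\nabla_Hw(\cdot,z)\|_{L^2(\mathbb T^2)}$. For $k\ne0$ we have $\sum_m(|k|^2+m^2)^{-3/2}\le C|k|^{-2}$. The Cauchy–Schwarz inequality in $m$ then gives
$$W^2\le C\|w\|_{3/2}^2\le C\mathcal D(v).\tag{3.4}$$
Interpolation and (3.1) give a second bound,
$$W\le C\|\nabla_Hw\|_1\le C\|\nabla_Hw\|_{-1}^{1/5}\|\nabla_Hw\|_{3/2}^{4/5}\le CY^{1/10}D^{2/5}.\tag{3.5}$$

Let $p\ge4$ and $1/p+1/p_*=1/2$. On $\mathbb T^2$, with constants independent of $p$,
$$\|h\|_{L^p}\le C\sqrt p\,\|h\|_{H^1},\qquad\|h\|_{L^{p_*}}\le C\|h\|_{L^2}^{1-2/p}\|h\|_{H^1}^{2/p}.$$
We apply these to $\partial_zv$ and $\nabla_Hv$ at each depth. With $Z=D+\mathcal D(v)$, this yields
$$|J|\le C\sqrt p\,W\,Y^{1/2-1/p}Z^{1/2+1/p}\le\kappa Z+(CpW^2)^{p/(p-2)}Y .$$
Choose $p=4+\log(1+W)$. Then $(CpW^2)^{2/(p-2)}$ is bounded, so
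$$|J|\le\kappa Z+CW^2Y\log(e+W).$$
If $D\le Y^{12}$, then (3.5) gives $\log(e+W)\le C\log Y$, and we conclude by (3.4). If $D>Y^{12}$, then (3.5) gives
$$W^2Y\log(e+W)\le CD^{9/10}\log D\le\kappa D+C .\qquad\square$$

### 3.3 Bounds for the Galerkin approximations

**Lemma 3.3.** *Consider a family of Itō processes $Y\ge e$ with bounded deterministic initial values. Suppose that*
$$dY+Z\,dt\le XY\log Y\,dt+dM,$$
*where $X,Z\ge0$ are adapted and $M$ is a continuous local martingale. If $\int_0^TX$ is bounded in probability over the family, then so are $\sup_{[0,T]}Y$ and $\int_0^TZ$.*

*Proof.* The function $\log\log$ is concave and non-negative on $[e,\infty)$. Hence, until $\int_0^tX$ reaches $R$, the process
$$\log\log Y(t)+\int_0^t\frac Z{Y\log Y}+R-\int_0^tX$$
is a non-negative local supermartingale. It exceeds a level $R'$ with probability at most $(\log\log Y(0)+R)/R'$. Choose $R$ large, and then $R'$. $\square$

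Let $\Pi_n$ be the Fourier truncation to $|k|^2+m^2\le n^2$. Let $U_n$ solve the system obtained by applying $\Pi_n$ to the Itō equation (2.1), to the tracer equation and to the data. Since $\Pi_n$ commutes with $\mathsf M$ and with derivatives, it can only decrease the Itō terms.

We work under the assumptions of Theorem 1 and drop the index $n$. Here "bounded" means bounded in probability uniformly in $n$. When $\alpha,\gamma$ are as in (a) and $\mathsf wv_0\in H^1$, the bounds are also uniform in $\varepsilon$.

*Step 1: the energy.* Let $E=e+|v|_\varepsilon^2+\|\theta\|^2$. The advection, Coriolis and Itō–Stokes terms vanish, and $|\langle b(\theta),w\rangle|\le C\|\theta\|\|\nabla v\|$. In the products of $g_j$ with $\mathsf S_jv$ we move all derivatives onto $g_j$. Lemma 3.1 then gives
$$dE+c\big(\mathcal D(v)+\|\nabla\theta\|^2\big)dt\le CE\,dt+dM .\tag{3.6}$$
So $U_n$ is defined for all times, and Lemma 3.3 bounds $\sup_{[0,T]}E$. It also bounds $\int_0^TX$, where
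$$X=E+\mathcal D(v)+\|\nabla\theta\|^2 .$$
For $(\mathcal P^\circ)$ we have $Q=0$, so this step is valid for all $\alpha,\gamma\ge0$ and all $U_0\in L^2$.

*Step 2: horizontal derivatives.* For any derivative $\partial$,
$$|\langle\partial\mathsf S_0v,\partial v\rangle|=|\langle\mathsf S_{\partial\phi_0}v,\partial v\rangle|\le C\mathcal D(v),\qquad|\langle b(\theta),\partial^2w\rangle|\le\kappa\mathcal D(\partial v)+C\|\theta\|^2 .$$
Itō's formula therefore gives
$$d|\partial v|_\varepsilon^2+(2-\kappa)\mathcal D(\partial v)\,dt\le\big(Q_\partial(v)-2I_\partial(v)+CX\big)dt+dM .\tag{3.7}$$
Sum over $\partial=\partial_1,\partial_2$ and apply Lemmas 3.1 and 3.2. With $Y$ and $D$ as in Lemma 3.2,
$$dY+cD\,dt\le CXY\log Y\,dt+dM .$$
By Lemma 3.3, $\sup_{[0,T]}|\nabla_Hv|_\varepsilon$ and $\int_0^TD$ are bounded.

*Step 3: the vertical derivative.* Let $Y_z=e+|\partial_zv|_\varepsilon^2$. Since $\partial_zw=-\nabla_H\cdot v$,
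$$
\begin{aligned}
|I_{\partial_z}(v)|&\le C\|\nabla_Hv\|\,\|\partial_zv\|_{L^4}^2+C\varepsilon\|\partial_zu\|_{L^6}\|\nabla w\|_{L^3}\|\partial_zw\|\\
&\le\kappa\mathcal D(\partial_zv)+C(\|\nabla_Hv\|^4+X)Y_z .
\end{aligned}
$$
By (3.7) and Lemma 3.1,
$$dY_z+c\mathcal D(\partial_zv)\,dt\le C(\|\nabla_Hv\|^4+X+D)Y_z\,dt+dM .$$
Step 2 and Lemma 3.3 now bound $\sup_{[0,T]}Y_z$ and $\int_0^T\mathcal D(\partial_zv)$.

*Step 4: the tracers.* Commuting derivatives as in Lemma 3.1, we find that the noise contributes at most $C\|\nabla\theta\|\,\|\nabla\theta\|_1$ to $d\|\nabla\theta\|^2$. Advection contributes at most $C\|\nabla u\|_{L^3}\|\nabla\theta\|\,\|\nabla\theta\|_{L^6}$. Hence
$$d\|\nabla\theta\|^2+c\|\nabla^2\theta\|^2dt\le C\big(1+\mathcal D(\nabla v)\big)\|\nabla\theta\|^2dt+dM .$$
A last application of Lemma 3.3 shows that all the norms in the definition of a strong solution are bounded.

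## 4. Existence and uniqueness of solutions

### 4.1 Tightness and passage to the limit

We follow the usual compactness scheme [9, 12]. Write the advection terms in divergence form. By Step 1, for $N$ large, the drift of $U_n$ is bounded in $L^2(0,T;H^{-N})$. Its noise coefficients are bounded in $L^\infty(0,T;\ell^2(H^{-N}))$. After localisation, the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion show that $U_n$ is bounded in $C^{1/4}([0,T];H^{-N})$.

Together with the bound in $L^2(0,T;H^1)$, this makes the laws of $U_n$ tight in
$$\mathcal X=L^2_{\rm loc}([0,\infty);L^2)\cap C([0,\infty);H^{-N-1}).$$
By Skorokhod's theorem, we may assume that a subsequence converges a.s. in $\mathcal X$, jointly with the Brownian motions.

The linear terms and the stochastic integrals, tested against smooth functions, pass to the limit by [9, Lemma 2.1]. In the quadratic terms, $w_n$ converges weakly in $L^2_{t,x}$, while $v_n$ and $\theta_n$ converge strongly. In case (c), $w_n$ is bounded in $L^2_tH^1$ and so also converges strongly.

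The limit is a global weak martingale solution, which proves Theorem 3(1). The norms estimated in Section 3.3 are lower semicontinuous on $\mathcal X$. So, under the assumptions of Theorem 1, the limit is strong.

### 4.2 Uniqueness and the proof of Theorem 1

Let $U,U'$ be strong solutions, under the assumptions of Theorem 1 or of Theorem 3(2). Write $\delta U=U'-U$. Both solutions satisfy $w\in L^2_tH^{\gamma+1}$. Their velocities therefore lie in $L^2_t\mathcal V$, where
$$\mathcal V=\{v\in H:\ \|v\|_1+\|\mathsf wv\|_{\max(\gamma,2)}<\infty\}.$$
The operators $\mathsf S_j$ map $\mathcal V$ into $L^2$, and the linear part of the drift maps $\mathcal V$ into $\mathcal V'$. The advection terms belong to $L^2_{t,x}$, because $u\in L^2_tL^\infty$.

The Itō formula for the square of the norm in a Gelfand triple [16] thus applies to $E_\delta=|\delta v|_\varepsilon^2+\|\delta\theta\|^2$. Its martingale part vanishes by skew-symmetry. The first inequality of Lemma 3.1 extends to $\mathcal V$ by density. The advection terms are bounded by
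$$C\|\delta u\|_{L^6}\big(\|\nabla u\|_{L^3}+\|\nabla\theta\|_{L^3}\big)E_\delta^{1/2},\qquad\text{with}\quad\|\delta u\|_{L^6}^2\le C(\mathcal D(\delta v)+E_\delta).$$
Consequently,
$$\frac{d}{dt}E_\delta\le C\big(1+\mathcal D(\nabla v)+\|\nabla^2\theta\|^2\big)E_\delta\quad\text{a.s.}$$
Grönwall's lemma gives pathwise uniqueness and the Lipschitz estimate of Theorem 1.

We now use the Gyöngy–Krylov lemma [13]. It states that a sequence of random variables in a Polish space converges in probability if every pair of subsequences has a further subsequence whose joint law converges to a measure on the diagonal. Section 4.1, applied to pairs of approximations, and pathwise uniqueness verify this condition. Hence $U_n$ converges in probability, on the original stochastic basis, to a global strong solution.

Finally, let $\alpha,\gamma$ be as in (a). The solutions of $(\mathcal P_\varepsilon)$ then satisfy the bounds of Section 3.3 uniformly in $\varepsilon$, so they are tight in $\mathcal X$. In (2.1), all terms carrying the factor $\varepsilon$ tend to zero in distributions. Every limit is therefore a strong solution of $(\mathcal P_0)$.

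The same lemma gives convergence in probability in $\mathcal X$. Interpolation with the bounds in $L^\infty_tH^1\cap L^2_tH^2$ gives the stated topology. This completes the proof of Theorem 1. $\square$

### 4.3 Local solutions of the Stratonovich model

We prove Theorem 3(2). For the Galerkin solutions, put
$$Y=e+\|U\|_1^2,\qquad D=\mathcal D(\nabla v)+\|\nabla^2\theta\|^2 .$$
The noise is barotropic, so $Q_{\partial_z}=0$. Since $\gamma\ge1$, the advection terms are bounded by
$$C\|\nabla u\|_{L^6}\|\nabla U\|\,\|\nabla U\|_{L^3}\le CD^{3/4}Y^{3/4}.$$
Interpolation also gives $X\le\kappa D+CY$. Adding (3.6), (3.7) and the tracer estimate, we obtain
$$dY+cD\,dt\le CY^3dt+dM .$$

Let $\Xi_t=\sup_{r\le t}\big(Y(r)+c\int_0^rD\big)$. Stopping when $\Xi$ reaches $R$ shows that
$$\mathbb P(\Xi_t>R)\le\frac{Y(0)+CR^3t}{R}.$$
By lower semicontinuity, the limit constructed in Section 4.1 obeys the same bound. Taking $t=R^{-3}$ and letting $R\to\infty$, we find that $\Xi_{0+}<\infty$ a.s. The limit is therefore strong up to the positive stopping time $\tau=1\wedge\inf\{t:\Xi_t>\Xi_{0+}+1\}$. Uniqueness was proved in Section 4.2. $\square$

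## 5. Non-existence of solutions below the thresholds

Throughout this section, $\varepsilon=0$ and the integer $s$ is fixed. When $\alpha=0$ we set $\gamma=0$.

### 5.1 Reduction to norm inflation

Let $U$ be a weak solution on $[0,\tau]$ that is bounded in $H^s$. Define
$$\tau_n=\tau\wedge\inf\Big\{t:\ \|U(t)\|_s^2+\int_0^t\|\nabla v\|^2>n\Big\}.$$
The events $\{\tau_n>1/n\}$ increase to $\{\tau>0\}$. It is enough to construct open subsets $\mathcal O_n$ of $H\cap H^s$ with two properties.

- **(O1)** The $H^s$ distance from any smooth $\tilde v\in H$ to $\mathcal O_n$ tends to zero.
- **(O2)** For large $n$, every such solution with $v_0\in\mathcal O_n$ satisfies $\mathbb P(\tau_n>1/n)\le2/n$.

Indeed, $\mathcal G_s=\bigcap_{n_0}\bigcup_{n\ge n_0}\mathcal O_n$ is then a dense $G_\delta$ set by Baire's theorem. For $v_0\in\mathcal G_s$, (O2) gives $\mathbb P(\tau>0)=0$.

Below we use complex test functions. Inner products are linear in the first argument.

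### 5.2 The column equation

Assume the hypotheses of Theorem 2. Let $\mathcal H$ be the space of even functions in $L^2(\mathbb T;\mathbb C)$ with zero mean, and let $\mathcal H^r$ be the associated Sobolev scale. Choose $x_0\in\mathbb T^2$ and a unit vector $\mathbf e$ such that the functions $\varphi_j(z)=\phi_j^H(x_0,z)\cdot\mathbf e$ do not all vanish. If $\gamma=2$, these functions are constants, and we require $\sum_j\varphi_j^2>2\alpha$.

Define self-adjoint operators on $\mathcal H$ by
$$N_j=-\partial_z^{-1}\varphi_j\partial_z^{-1},\qquad N_0=-\partial_z^{-2}.$$
They are bounded on each $\mathcal H^r$, with square-summable norms. Put $\alpha_0=\alpha$ if $\gamma=2$, and $\alpha_0=0$ otherwise. The column equation is the linear Itō equation
$$dy=-\alpha_0N_0y\,dt-i\sum_jN_jy\,d\beta^j .\tag{5.1}$$

**Lemma 5.1.** *There is a smooth real $h_0\in\mathcal H$ such that the solution $y^0$ of (5.1) starting from $h_0$ satisfies $\|y^0(t)\|\to\infty$ a.s.*

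*Proof.* If $\gamma=2$, take $h_0=\cos z$. Then $\|y^0(t)\|^2=\|h_0\|^2\exp\big((\sum_j\varphi_j^2-2\alpha)t\big)$.

Now let $\alpha_0=0$. We have $(N_jh,h)=\int\varphi_j|\partial_z^{-1}h|^2$, and $\partial_z^{-1}h$ is an arbitrary odd function. So some $N_j$ is non-zero. Take a smooth real $h_0\ne0$ in its range. Then $y^0$ stays in $\mathcal Z^\perp$, where $\mathcal Z=\bigcap_{j\ge1}\ker N_j$. By self-adjointness,
$$d\|y^0\|^2=\sum_j\|N_jy^0\|^2dt .$$
Thus $\|y^0\|$ is non-decreasing.

On the event where it stays bounded, the martingale $y^0$ has finite quadratic variation. It then converges in norm to some $y_\infty\in\mathcal Z^\perp$ with $\|y_\infty\|\ge\|h_0\|$. On the other hand, $\int_0^\infty\|N_jy^0\|^2dt<\infty$ forces $N_jy_\infty=0$ for every $j$. Hence $y_\infty\in\mathcal Z\cap\mathcal Z^\perp=\{0\}$, a contradiction. The event is therefore null. $\square$

### 5.3 Proof of Theorem 2

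*Step 1: wave packets.* Fix a real $\chi\in C_c^\infty(\mathbb R^2)$, supported in the unit disc, with $\|\chi\|_{L^2}=1$. For $\lambda\ge1$ and $h\in\mathcal H$, set
$$\Psi_\lambda h=\lambda^{s+1/2}\,\chi\big(\lambda^{1/2}(x-x_0)\big)\,e^{i\lambda\mathbf e\cdot(x-x_0)}\,h(z)\,\mathbf e .$$
This field has zero vertical mean, so it is an admissible test function when $h$ is smooth. Define $J_\lambda v\in\mathcal H$ by $(J_\lambda v,h)=\langle v,\Psi_\lambda h\rangle$.

Suppose an amplitude $c_\lambda$, supported in $|x-x_0|\le1$, satisfies $\|\nabla_H^lc_\lambda\|\le C_l\lambda^{l/2}$ for all $l$. Then, for every real $r$,
$$\big\|(1-\Delta_H)^{r/2}\big(e^{i\lambda\mathbf e\cdot(x-x_0)}c_\lambda\big)\big\|\le C_r\lambda^r .\tag{5.2}$$
For $r\ge0$ this follows from Leibniz's rule and interpolation. For $r<0$, integration by parts shows that the frequencies $|k|\le\lambda/2$ carry a mass smaller than any power of $\lambda$. In particular, $\|J_\lambda v\|\le C\|v\|_s$.

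In the rest of this step, $O(\lambda^r)$ denotes a field whose image under $(1-\Delta_H)^{-s/2}$ has $L^2$ norm at most $C\lambda^r\|h\|_{\mathcal H^4}$. The operator
$$\mathsf w^*L_j\mathsf w=\nabla_H\partial_z^{-1}L_j\partial_z^{-1}\nabla_H\cdot$$
is a differential operator in $x$. A horizontal derivative costs $\lambda$ on the phase, but only $\lambda^{1/2}$ on the amplitude. On the support of the packet, $\phi_j(x,z)-\phi_j(x_0,z)$ is of size $\lambda^{-1/2}$. Hence (5.2) gives
$$(L_j+\mathsf w^*L_j\mathsf w)\Psi_\lambda h=i\lambda^3\Psi_\lambda N_jh+O(\lambda^{5/2}),\tag{5.3}$$
with constants that are square-summable in $j$. In the same way,
$$\alpha\mathsf w^*(-\Delta)^\gamma\mathsf w\Psi_\lambda h=\alpha_0\lambda^6\Psi_\lambda N_0h+O(\lambda^{6-\delta}),\tag{5.4}$$
where $\delta=\min(\frac12,4-2\gamma)$ if $\gamma<2$, and $\delta=\frac12$ if $\gamma=2$.

Every other linear term in the drift of (2.1) contains at most four horizontal derivatives. These terms and $F$, tested against $\Psi_\lambda h$, contribute at most $C\lambda^4(1+\|U\|_s)\|h\|_{\mathcal H^4}$. Here we use that $b(\theta)$ has the same horizontal regularity as $\theta$.

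The advection term is $-\langle u\otimes v,\nabla\Psi_\lambda h\rangle$. For $s=0$, we bound $\nabla\Psi_\lambda h$ in $L^\infty$ and obtain $C\lambda^{3/2}\|v\|_1\|v\|\,\|h\|_{\mathcal H^4}$. For $s\ge1$, we use
$$\|u\otimes v\|_{s-3}\le C\|u\otimes v\|_{W^{s-1,1}}\le C\|v\|_s^2,\qquad\|\nabla\Psi_\lambda h\|_{3-s}\le C\lambda^4\|h\|_{\mathcal H^4}.$$

*Step 2: comparison with the column equation.* Put $y(t)=J_\lambda v(\lambda^{-6}t)$ and $\tilde\beta^j(t)=\lambda^3\beta^j(\lambda^{-6}t)$. By Step 1, for $t\le T\wedge\lambda^6\tau_n$ we have, in $\mathcal H^{-4}$,
$$dy=(-\alpha_0N_0y+r_0)\,dt+\sum_j(-iN_jy+r_j)\,d\tilde\beta^j,$$
where
$$\int_0^{T\wedge\lambda^6\tau_n}\|r_0\|_{\mathcal H^{-4}}\,dt\le C_{T,n}\lambda^{-\delta},\qquad\sum_j\|r_j\|_{\mathcal H^{-4}}^2\le C_n\lambda^{-1}.$$
For $s=0$, the advection term was integrated in time by the Cauchy–Schwarz inequality, which gives $C_{T,n}\lambda^{-3/2}$.

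Let $y^0$ be the process of Lemma 5.1, driven by $\tilde\beta$. The Itō isometry and Grönwall's lemma give
$$\mathbb E\big\|(y-y^0/n)(T\wedge\lambda^6\tau_n)\big\|_{\mathcal H^{-4}}^2\le C_{T,n}\big(\|J_\lambda v_0-h_0/n\|^2+\lambda^{-2\delta}\big).\tag{5.5}$$
The constant depends neither on $\lambda$ nor on the solution.

*Step 3: the sets $\mathcal O_n$.* By Lemma 5.1, there are a time $T_n$ and a projection $\pi_n$ onto finitely many vertical modes such that
$$\mathbb P\big(\|\pi_ny^0(T_n)\|\le3n^2\big)\le1/n .\tag{5.6}$$
Define
$$\mathcal O_n=\big\{v_0:\ \|J_\lambda v_0-h_0/n\|<\eta_n\ \text{ for some }\lambda\ge1/\eta_n\big\}.$$
By (5.5), we can choose $\eta_n$ so small that $T_n\eta_n^6\le1/n$ and that, for such $v_0$ and $\lambda$,
$$\mathbb P\big(\tau_n>1/n,\ \|\pi_n(y-y^0/n)(T_n)\|>n\big)\le1/n .\tag{5.7}$$

On $\{\tau_n>1/n\}$ we have $\|y(T_n)\|\le C\sqrt n\le n$ for large $n$. This event is therefore contained in the union of the events in (5.6) and (5.7), which proves (O2).

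For (O1), let $\tilde v$ be smooth and take
$$v_0=\tilde v+\tfrac2n\lambda^{-2s}\operatorname{Re}\Psi_\lambda h_0 .$$
Then $\|v_0-\tilde v\|_s\le C/n$, and $J_\lambda v_0\to h_0/n$ as $\lambda\to\infty$. So $v_0\in\mathcal O_n$ for large $\lambda$. $\square$

### 5.4 Proof of Theorem 3(3)

Here $L_1=\sin x_2\,\partial_1$ and $u_s=0$. We write $\mathsf S=\mathsf S_1$ and $\beta=\beta^1$. We show that the noise carries a wave packet to much higher frequencies in a time of order $\lambda^{-4}$.

*Step 1: the noise acts as a translation.* For $\lambda\in\mathbb N$ and $l\in\mathbb Z$, let $k_l=(\lambda,l)$ and $\vartheta_l=\arctan(l/\lambda)$. For $q\in C_c^\infty(-\frac\pi2,\frac\pi2)$, set
$$\Phi_\lambda q=\lambda^{1/2}\sum_lq(\vartheta_l)\frac{k_l}{|k_l|^2}e^{ik_l\cdot x}\cos z .$$
A Riemann sum shows that $\|\Phi_\lambda q\|^2\to4\pi^3\int|q|^2$ as $\lambda\to\infty$.

On these frequencies, $L_1$ maps a sequence of Fourier coefficients $(c_l)$ to $\frac\lambda2(c_{l-1}-c_{l+1})$. Hence
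$$\mathsf w^*L_1\mathsf w\,\Phi_\lambda q=\lambda^{1/2}\sum_l\frac\lambda2\big(q(\vartheta_{l-1})-q(\vartheta_{l+1})\big)k_l\,e^{ik_l\cdot x}\cos z .$$
Taylor's formula gives
$$q(\vartheta_{l+1})-q(\vartheta_{l-1})=2\lambda|k_l|^{-2}q'(\vartheta_l)+O(\lambda^{-3}).$$
It also gives $\|L_1\Phi_\lambda q\|\le C$. On the frequencies involved, $\mathsf S$ has norm at most $C\lambda^3$. Therefore, in $L^2$,
$$\mathsf S\Phi_\lambda q=-\lambda^2\Phi_\lambda q'+O(1),\qquad\mathsf S^2\Phi_\lambda q=\lambda^4\Phi_\lambda q''+O(\lambda^3).\tag{5.8}$$
These errors are uniform over translates of $q$ whose supports stay in a fixed compact subset of $(-\frac\pi2,\frac\pi2)$.

*Step 2: an almost conserved quantity.* Let $\rho=n^{-2}$. Fix a real $q$ supported in $(-\rho,\rho)$ with $\int q^2=1$. Let $\varsigma$ be the first time at which $|\lambda^2\beta|=\frac\pi2-2\rho$, so that $\mathbb E\varsigma\le3\lambda^{-4}$. For $t\le\varsigma\wedge\tau_n$, define
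$$q_t=q(\cdot+\lambda^2\beta_t),\qquad\Lambda(t)=\lambda^s\langle v(t),\Phi_\lambda q_t\rangle .$$
All our test fields have $x_1$-frequency $\lambda$. Pairing one of them with $\lambda^sv$ therefore costs only $\|v\|_s\le\sqrt n$.

In Itō's formula for $\Lambda$, the transport noise produces the martingale coefficient
$$\lambda^s\langle v,\mathsf S\Phi_\lambda q_t+\lambda^2\Phi_\lambda q_t'\rangle ,$$
which is $O(1)$ by (5.8). It also produces the drift
$$\lambda^s\Big\langle v,\ \tfrac12\mathsf S^2\Phi_\lambda q_t+\lambda^2\mathsf S\Phi_\lambda q_t'+\tfrac12\lambda^4\Phi_\lambda q_t''\Big\rangle .$$
The terms of order $\lambda^4$ cancel by (5.8), leaving $O(\lambda^3)$.

The eddy viscosity contributes $O(\lambda^{2+2\gamma})$, and the remaining linear terms $O(\lambda^2)$. The smooth fields $F$ and $g_j$ contribute $O(1)$. For advection, we integrate by parts $s-1$ times in $x_1$ and use $\|\nabla\Phi_\lambda q_t\|_{L^\infty}\le C\lambda^{3/2}$, which gives $O(\lambda^{5/2})$. With $\delta=\min(1,2-2\gamma)>0$, we conclude that
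$$\mathbb E\,|\Lambda(\varsigma\wedge\tau_n)-\Lambda(0)|\le C_n\lambda^{-\delta}.\tag{5.9}$$

*Step 3: the sets $\mathcal O_n$.* Define
$$\mathcal O_n=\big\{v_0:\ |\lambda^s\langle v_0,\Phi_\lambda q\rangle|>1/n\ \text{ for some }\lambda\ge\lambda_n\big\},$$
where $\lambda_n$ will be taken large. For large $\lambda$, the field $\tilde v+n^{-1}\lambda^{-s}\operatorname{Re}\Phi_\lambda q$ belongs to $\mathcal O_n$. It lies within $C/n$ of $\tilde v$ in $H^s$, which proves (O1).

At time $\varsigma$, the support of $q_\varsigma$ lies in $\{|\vartheta|>\frac\pi2-3\rho\}$. There, $|k_l|=\lambda/\cos\vartheta_l\ge\lambda/(3\rho)$. Hence, on $\{\varsigma<\tau_n\}$,
$$|\Lambda(\varsigma)|\le C(3\rho)^s\sqrt n<\frac1{2n}$$
for large $n$, because $s\ge1$.

Take $\lambda_n$ so large that $\mathbb P(\varsigma>1/n)\le1/n$ for $\lambda\ge\lambda_n$, and that the right-hand side of (5.9) is at most $1/(2n^2)$. If $v_0\in\mathcal O_n$, Markov's inequality gives
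$$\mathbb P(\tau_n>1/n)\le\mathbb P(\varsigma>1/n)+\mathbb P\Big(|\Lambda(\varsigma\wedge\tau_n)-\Lambda(0)|>\frac1{2n}\Big)\le\frac2n .$$
This is (O2). $\square$
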